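\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\xI}{x_{\!\scri}}
\newcommand{\aI}{\alpha_{\!\scri}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\pa}{\partial}
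\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ebop}{\mathrm{e,b}}
\newcommand{\Hebb}{H_{\mathrm{e,b;b}}}
\newcommand{\dHebb}{\dot H_{\mathrm{e,b;b}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\CIc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[A short proof of the edge-b-estimates]{A short proof of the edge-b-estimates for waves on asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 35L05, Secondary 35B40, 58J47}

\begin{abstract}
We give a short proof of the weighted edge-b-Sobolev estimates of Hintz and Vasy for forward solutions of wave equations. We use global coordinates in which the Minkowski wave operator becomes a wave operator on $\R\times\HH^n$ plus a commuting term that decreases in time. The estimates on Minkowski space, in all dimensions and for the full range of weights, then follow from one energy inequality and Schur's test. For general asymptotically flat wave type operators and real Sobolev orders, one commutator and one multiplier identity replace the radial point estimates and the parametrix constructions of the original proof.
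\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SI}

Hintz and Vasy \cite{HV} proved regularity and decay estimates for waves on asymptotically flat spacetimes which gain one derivative uniformly up to null infinity. The purpose of this paper is to prove these estimates by simpler means. On Minkowski space our argument uses no microlocal analysis, and we begin with this case.

Let $n\geq 1$, write $x=r\omega\in\R^n$, and set
\[
  g_0=-\dd t^2+\dd x^2,\qquad \Box=\pa_t^2-\sum_j\pa_{x^j}^2,\qquad \Omega=\{t\geq 0\}.
\]
Decay at spacelike infinity $I^0$, null infinity $\scri^+$, and timelike infinity $I^+$ is measured by powers of
\begin{equation}
\label{EqIWeights}
  \rho_0=\frac{1}{1+(r-t)_+},\qquad
  \xI=\Bigl(\frac{\la t-r\ra}{\la t+r\ra}\Bigr)^{1/2},\qquad
  \rho_+=\frac{1}{1+(t-r)_+}.
\end{equation}
Let $\Gamma_{ij}=x^i\pa_{x^j}-x^j\pa_{x^i}$. The \emph{edge-b-vector fields} are
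\begin{equation}
\label{EqIVf}
\begin{alignedat}{2}
  &\la t-r\ra(\pa_t-\pa_r),\quad \la t+r\ra(\pa_t+\pa_r),\quad \xI\Gamma_{ij} &\qquad&\text{where } r\geq\tfrac14(1+t),\\
  &\la t\ra\pa_t,\quad \la t\ra\pa_{x^j} &&\text{where } r\leq\tfrac12(1+t).
\end{alignedat}
\end{equation}
The \emph{b-vector fields} are the same, with $\Gamma_{ij}$ in place of $\xI\Gamma_{ij}$. For $s,k\in\N_0$ and $\alpha=(\alpha_0,2\aI,\alpha_+)$, the space $\Hebb^{(s;k),\alpha}(\Omega)$ consists of all functions which lie in $\rho_0^{\alpha_0}\xI^{2\aI}\rho_+^{\alpha_+}L^2(\Omega,\dd t\,\dd x)$ after application of at most $s$ edge-b-vector fields and at most $k$ b-vector fields. We write $H_\ebop^{s,\alpha}$ when $k=0$, and $\alpha+2$ for the result of adding $2$ to each entry of $\alpha$. The \emph{forward solution} of a wave equation is the one vanishing for $t<0$.

\begin{thm}[Waves in the exterior domain]
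\label{ThmIExt}
Let $\Omega_{\rm ext}=\{0\leq t\leq r-1\}$, $s\in\N$, and $\alpha=(\alpha_0,2\aI)$ with $\aI<\min(-\frac12,\alpha_0+\frac12)$. If $f\in H_\ebop^{s-1,\alpha+2}(\Omega_{\rm ext})$, then the forward solution of $\Box u=f$ lies in $H_\ebop^{s,\alpha}(\Omega_{\rm ext})$.
\end{thm}

\begin{thm}[Waves on Minkowski space]
\label{ThmIGlobal}
Let $s\in\N$, $k\in\N_0$, and
\[
  \alpha_++\tfrac12<\aI<\min\bigl(-\tfrac12,\alpha_0+\tfrac12\bigr).
\]
Then the map from $f$ to the forward solution of $\Box u=f$ is bounded from $\Hebb^{(s-1;k),\alpha+2}(\Omega)$ to $\Hebb^{(s;k),\alpha}(\Omega)$.
\end{thm}

These are \cite[Theorems~1.1 and 1.2]{HV}; numbers refer to the arXiv version. They are special cases of \cite[Theorem~9.2]{HV}, which allows for asymptotically flat metrics, lower order terms, and real $s$ above a threshold. We prove that result as well, with the same weights and the same threshold, as Theorem~\ref{ThmA}. Remark~\ref{RmkAHyp} compares the hypotheses, including two which the proof in \cite{HV} uses but its statement does not list.

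\subsection{Prior work}
\label{SsIP}

The proof in \cite{HV} takes place on a compactification of spacetime to a manifold with corners. It starts from an energy estimate that goes back to \cite{HVMink}, and propagates edge-b-regularity through four radial sets. Decay at $I^+$ is obtained from a parametrix in the 0-calculus and from semiclassical radial point estimates, in the spirit of \cite{Vasy,BVW}. Low regularity orders also require the inversion of the edge normal operators. The edge-b propagation estimates remain an ingredient of Hintz's recent work \cite{HintzII} on black hole spacetimes. They contain microlocal information which we neither use nor reprove. Physical space estimates near $I^0$, based on commutation with symmetries as in \cite{Klainerman}, are developed by Kadar and Kehrberger \cite{KK}.

Several of our tools are borrowed. The coordinates~\eqref{EqICoord} below are one of the classical separable systems in $1+1$ dimensions \cite{KM}. The multiplier in Lemma~\ref{LemmaAScri} is of the type introduced by Dafermos and Rodnianski \cite{DR}, and our bounded modification of the weight is a ghost weight in the sense of Alinhac \cite{Alinhac}. Averaging along a flow, as in~\eqref{EqAAvg}, is a standard way to build escape functions; see for example \cite{Sjostrand}. For the description of function spaces at infinity by uniform charts, see \cite{Shubin,HintzSBG}. The induction on $k$ in \S\ref{SsAPf} is that of \cite[Corollary~6.6]{HV}.

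\subsection{The separated form of the wave operator}
\label{SsIS}

Define $T$ and $R$ by
\begin{equation}
\label{EqICoord}
  t=\sinh T\cosh R,\qquad r=\cosh T\sinh R.
\end{equation}
We regard $(R,\omega)$ as polar coordinates on hyperbolic space $\HH^n$. Up to a conjugation and an overall factor, $\Box$ becomes
\begin{equation}
\label{EqIOp}
  L_0=\pa_T^2+(\Delta_{\HH}-m^2)+\frac{\Delta_{\Sph}+m(m-1)}{\cosh^2T},\qquad m=\frac{n-1}{2}.
\end{equation}
Here $\Delta_\HH$ and $\Delta_\Sph$ are the nonnegative Laplacians on $\HH^n$ and $\Sph^{n-1}$. They commute, and $\cosh^{-2}T$ decreases on $\Omega=\{T\geq0\}$. Hence the energies of all orders grow more slowly than any exponential, and these energies measure exactly edge-b-regularity. The three inequalities on $\alpha$ say that the weight decreases exponentially along all future causal directions. Theorem~\ref{ThmIGlobal} follows by combining the two facts.

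For general operators, the same coordinates lead to a commutant which is elliptic on the entire characteristic set, so that no radial sets have to be located. The regularity threshold comes from the identity~\eqref{EqAIdentity}.

\subsection{Outline of the paper}

In \S\ref{SG} we derive~\eqref{EqIOp} and rewrite the function spaces. Theorems~\ref{ThmIExt} and~\ref{ThmIGlobal} are proved in \S\ref{SM}. The general theorem is stated and proved in \S\ref{SA}, which does not depend on \S\ref{SM}.

\section{Edge-b-geometry in separating coordinates}
\label{SG}

\subsection{The wave operator}

Identify $\HH^n$ with $\R^n_y$ via $y=\sinh R\,\omega$, and let $\dd\mu=\sinh^{2m}R\,\dd R\,\dd\omega$ be its volume density. Then~\eqref{EqICoord} is the diffeomorphism $(t,x)=(\la y\ra\sinh T,\,y\cosh T)$ of $\R^{1+n}$. Put
\[
  U=T-R,\qquad V=T+R,\qquad W=\cosh U\cosh V=\cosh^2T+\sinh^2R.
\]
Since $t-r=\sinh U$ and $t+r=\sinh V$, we have
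\begin{equation}
\label{EqGMetric}
  g_0=W(-\dd T^2+\dd R^2)+r^2\dd\omega^2,\qquad
  \dd t\,\dd x=W\cosh^{2m}T\,\dd T\,\dd\mu.
\end{equation}

\begin{lemma}[Separation of variables]
\label{LemmaGSep}
We have $W\cosh^mT\circ\Box\circ\cosh^{-m}T=L_0$.
\end{lemma}
\begin{proof}
Let $Q=\Delta_\Sph+m(m-1)$. Then $r^m\Box r^{-m}=\pa_t^2-\pa_r^2+r^{-2}Q$. As $W/r^2=\sinh^{-2}R+\cosh^{-2}T$, this gives
\[
  Wr^m\Box r^{-m}=\pa_T^2+\Bigl(-\pa_R^2+\frac{Q}{\sinh^2R}\Bigr)+\frac{Q}{\cosh^2T}.
\]
The operator in parentheses is $\sinh^mR\,(\Delta_\HH-m^2)\sinh^{-m}R$, and $r=\cosh T\sinh R$.
\end{proof}

\subsection{Vector fields, charts, Sobolev spaces}
\label{SsGH}

Let $\cA$ be the algebra of functions on $\{T\geq-1\}$ which are bounded together with all derivatives along $\pa_T$ and $\la y\ra\pa_{y^j}$. On $\Omega$, the weights~\eqref{EqIWeights} are comparable to $e^{-(R-T)_+}$, $e^{-\min(T,R)}$, and $e^{-(T-R)_+}$, respectively. We replace them by the comparable smooth functions
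\[
  \xI=\frac{1}{\cosh T}+\frac{1}{\cosh R},\qquad \rho_0=\frac{1}{\xI\cosh R},\qquad \rho_+=\frac{1}{\xI\cosh T}.
\]
Consider the collection
\[
  \cV=\bigl\{\pa_T,\ \pa_{y^j},\ y\cdot\pa_y,\ \Gamma_{ij}/\cosh T\bigr\}.
\]
Away from $R=0$, it has the same span over $\cA$ as $\pa_T\mp\pa_R=\la t\mp r\ra(\pa_t\mp\pa_r)$ and $\xI\Gamma_{ij}$. For bounded $R$, it has the same span as $\la t\ra\pa_t$ and $\la t\ra\pa_{x^j}$. Thus $\cV$ can replace~\eqref{EqIVf}, and adjoining the $\Gamma_{ij}$ gives the b-vector fields. We write $\Diff^l$ for the span over $\cA$ of products of at most $l$ elements of $\cV$; note that $[\Gamma_{ij},\Diff^l]\subset\Diff^l$. Covectors are measured by $|\xi|^2=\sum_{Z\in\cV}\xi(Z)^2$.

We cover $\R\times\HH^n$, with bounded multiplicity, by coordinate balls of fixed size. Around a point $(T_j,R_j,\omega_j)$ we use the coordinates $(T-T_j,y)$ if $R_j\leq2$, and otherwise
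\[
  \bigl(T-T_j,\ R-R_j,\ \vartheta/\xI(T_j,R_j)\bigr),
\]
where $\vartheta$ denotes normal coordinates on $\Sph^{n-1}$ centered at $\omega_j$. In these charts the transition maps and the elements of $\cV$ are uniformly smooth, and $\cV$ spans the tangent space uniformly. Let $\chi_j$ be a uniformly smooth subordinate partition of unity, and let $\mu_j$ be the volume of the $j$-th chart with respect to $\dd T\,\dd\mu$. For $s\in\R$, define $H^s$ by the norm
\begin{equation}
\label{EqGNorm}
  \|\phi\|_s^2=\sum_j\mu_j\|\chi_j\phi\|_{H^s(\R^{1+n})}^2.
\end{equation}
For $s\in\N_0$, this controls exactly $s$ derivatives along $\cV$ in $L^2(\dd T\,\dd\mu)$. The other orders arise from these by duality and interpolation, as in \cite{HV}. Adding $k$ orders of b-regularity gives
\begin{equation}
\label{EqGb}
  H^{(s;k)}=\{\phi\colon\Gamma^\gamma\phi\in H^{s+k-|\gamma|}\ \text{for}\ |\gamma|\leq k\},
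\end{equation}
where $\Gamma^\gamma$ is a product of $|\gamma|$ rotation fields. We write $H^s(\Omega)$ for the space of restrictions to $\Omega$. A dot, as in $\dot H^s$, denotes the subspace of elements supported in $\Omega$; the space $\CIc(\{T>0\})$ is dense in $\dot H^s$.

\subsection{Weights}

Given $\alpha$, put
\begin{equation}
\label{EqGabc}
  a_0=-\aI-\tfrac12,\qquad b=\alpha_0-\aI+\tfrac12,\qquad c=\aI-\alpha_+-\tfrac12.
\end{equation}
Choose a smooth function $\beta$ on $\R$ with $\beta'=b$ near $-\infty$ and $\beta'=c$ near $+\infty$. Let $\tilde R$ be a smooth radial function on $\HH^n$ which equals $R$ for $R\geq1$, and set
\begin{equation}
\label{EqGTau}
  \tau=a_0(T+\tilde R)+\beta(T-\tilde R).
\end{equation}

\begin{lemma}[Removing the weights]
\label{LemmaGWeight}
For every choice of $\beta$, the maps
\[
  u\mapsto e^{-\tau}\cosh^mT\,u,\qquad f\mapsto e^{-\tau}W\cosh^mT\,f
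\]
are isomorphisms from $\Hebb^{(s;k),\alpha}$, respectively $\Hebb^{(s;k),\alpha+2}$, to $H^{(s;k)}$. This holds for restricted and for supported spaces.
\end{lemma}
\begin{proof}
On $\Omega$, the function $W^{1/2}$ is comparable to $(\rho_0\xI\rho_+)^{-1}$. Up to bounded terms, the logarithm of $\rho_0^{\alpha_0+1}\xI^{2\aI+1}\rho_+^{\alpha_++1}$ is
\[
  -(\alpha_0+1)(-U)_+-(\aI+\tfrac12)(V-|U|)-(\alpha_++1)U_+=a_0V-b(-U)_++cU_+,
\]
and so is $\tau$. By~\eqref{EqGMetric}, this proves the claim for $s=k=0$. All the factors involved have logarithmic b-derivatives in $\cA$, which gives the general case.
\end{proof}

\section{Energy estimates and solvability on Minkowski space}
\label{SM}

In this section all norms are taken over $\Omega$. Let $\cS F$ be the solution of $L_0\phi=F$ with vanishing Cauchy data at $T=0$. By density, it suffices to estimate $\cS F$ for $F$ smooth up to $T=0$ and compactly supported. Then $\cS F$ is smooth, and it has compact support in each slab $0\leq T\leq T_1$.

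\begin{lemma}[Subexponential growth]
\label{LemmaME}
For $s\in\N$ and $\eps>0$, we have $\|e^{-\eps T}\cS F\|_s\leq C\|e^{-\eps T}F\|_{s-1}$.
\end{lemma}
\begin{proof}
The self-adjoint operators $\Delta_\HH-m^2$ and $\Delta_\Sph$ on $L^2(\HH^n)$ commute and are nonnegative, the first by McKean's inequality \cite{McKean}. By the joint spectral theorem,
\[
  J(T)=\bigl(\Delta_\HH-m^2+\cosh^{-2}T\,\Delta_\Sph+\eps^2\bigr)^{1/2}
\]
is a multiplication operator which is at least $\eps$ and is nonincreasing in $T\geq0$. The equation for $\phi=\cS F$ reads
\begin{equation}
\label{EqMEq}
  \pa_T^2\phi+J^2\phi=F+\bigl(\eps^2-m(m-1)\cosh^{-2}T\bigr)\phi.
\end{equation}
Define $E(T)^2=\|J^{s-1}\pa_T\phi\|^2+\|J^s\phi\|^2$, with norms in $L^2(\HH^n)$. When we differentiate, the terms with a derivative on $J$ are nonpositive. Using~\eqref{EqMEq} and $\|J^{s-1}\phi\|\leq\eps^{-1}\|J^s\phi\|$, we get
\[
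  E'\leq\|J^{s-1}F\|+\Bigl(\frac\eps2+\frac{C}{\cosh^2T}\Bigr)E,
  \qquad\text{so}\qquad
  E(T)\leq C\int_0^Te^{\eps(T-T')/2}\|J^{s-1}F\|(T')\,\dd T'.
\]
Young's inequality now bounds $e^{-\eps T}E$ by $e^{-\eps T}\|J^{s-1}F\|$ in $L^2(\dd T)$.

It remains to identify these norms. The operator $J(T)^2\geq\eps^2$ is uniformly elliptic, with uniformly smooth coefficients, on the slices of the charts of \S\ref{SsGH}. Hence $\|J^lv\|$, $l\in\N_0$, is equivalent, uniformly in $T$, to the norm controlling $l$ derivatives of $v$ along $\cV\setminus\{\pa_T\}$. (For $l=1$, integrate by parts; elliptic regularity passes from $l$ to $l+2$.) We have therefore estimated all derivatives of $\phi$ of order at most $s$ which contain at most one $\pa_T$. The others follow by differentiating~\eqref{EqMEq}, inductively in the number of factors $\pa_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIGlobal}]
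The hypothesis on $\alpha$ says that $\delta=\min(a_0,b,c)>0$. Choose $\beta$ with $\beta'\geq\delta$.

\pfstep{The case $k=0$.} By Lemmas~\ref{LemmaGSep} and~\ref{LemmaGWeight}, we must show that
\begin{equation}
\label{EqMGoal}
  \|e^{-\tau}\cS F\|_s\leq C\|e^{-\tau}F\|_{s-1}.
\end{equation}
Take $\zeta\in\CIc((-1,1))$, equal to $1$ near $0$, with $\sum_{l\in\Z}\zeta(\cdot-l)=1$. For $j=(j_1,j_2)\in\N_0^2$, put
\[
  \zeta_j=\zeta(T-j_1)\zeta(R-j_2),\qquad \tau_j=a_0(j_1+j_2)+\beta(j_1-j_2).
\]
Then $\|e^{-\tau}\phi\|_l^2$ is comparable to $\sum_je^{-2\tau_j}\|\zeta_j\phi\|_l^2$ for $l\in\N_0$.

By~\eqref{EqGMetric}, future causal curves satisfy $|\dd R|\leq\dd T$. Hence $\zeta_i\cS\zeta_j=0$ unless
\[
  |i_2-j_2|\leq i_1-j_1+4.
\]
For such pairs, $\tau_i-\tau_j\geq2\delta(i_1-j_1)-C$ and $|i-j|\leq2(i_1-j_1)+C$. Lemma~\ref{LemmaME} with $\eps=\delta$ gives $\|\zeta_i\cS\zeta_jF\|_s\leq Ce^{\delta(i_1-j_1)}\|\zeta_jF\|_{s-1}$, and therefore
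\[
  e^{-\tau_i}\|\zeta_i\cS\zeta_jF\|_s\leq Ce^{-\delta|i-j|/2}\,e^{-\tau_j}\|\zeta_jF\|_{s-1}.
\]
Since $e^{-\delta|i-j|/2}$ has bounded row and column sums, Schur's test proves~\eqref{EqMGoal}.

\pfstep{Higher b-regularity.} Rotations commute with $\cS$ and annihilate $\tau$. In view of~\eqref{EqGb}, it suffices to apply~\eqref{EqMGoal} to $\Gamma^\gamma F$, with $s+k-|\gamma|$ in place of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIExt}]
We have $\Omega_{\rm ext}=\{T\geq0,\ U\leq-U_0\}$ with $\sinh U_0=1$. In the coordinates $(T,U,\omega)$, extend $f$ across $U=-U_0$ by a reflection of order $s$ in $U$, cut off to $U<-U_0/2$. The weights and the volume density change by bounded factors under bounded shifts of $U$ in this region, and $\rho_+$ is bounded below there. So the extension lies in $H_\ebop^{s-1,(\alpha_0,2\aI,\alpha_+)+2}(\Omega)$ for every $\alpha_+$. Apply Theorem~\ref{ThmIGlobal} with any $\alpha_+<\aI-\frac12$. The solution in $\Omega_{\rm ext}$ does not depend on the extension, by finite speed of propagation.
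\end{proof}

\section{Linear waves on asymptotically flat spacetimes}
\label{SA}

\subsection{Setting and statement}

Let $P$ be a scalar differential operator whose principal symbol is the dual of a Lorentzian metric $g$. Set
\[
  L=W\cosh^mT\circ P\circ\cosh^{-m}T,\qquad
  \sfe=4(e^{-2T}+e^{-2R})=8e^{-V}\cosh U,
\]
and let $G=Wg^{-1}$ be the principal symbol of $L$. We assume the following, for some $\ell\in(0,1]$.
\begin{enumerate}
\item[(A1)] $L\in\Diff^2$, and $G$ is uniformly nondegenerate.
\item[(A2)] (Null infinity.) In $T,R\geq1$, we have
\[
  e^{mR}Le^{-mR}\equiv4(\pa_V+p_1)\pa_U+\sfe\Delta_\sfk\mod\xI^\ell\Diff^2.
\]
Here $\sfk$ is a Riemannian metric on $\Sph^{n-1}$, and $p_1(U,\omega)$ is bounded with all derivatives, with $\pa_Up_1\to0$ uniformly as $|U|\to\infty$. We put $\underline p_1=\inf\Re p_1$.
\item[(A3)] (Timelike infinity.) There is a $T$-independent operator $L_+$ with $L-L_+\in\rho_+^\ell\Diff^2$ in $R\leq T$. The vector field $\pa_T$ is timelike for its principal symbol $G_+$.
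\item[(A4)] (Causality.) The differential $\dd t$ is timelike on $\Omega$. In each slab $0\leq T\leq T_1$, the differential $\dd T$ is uniformly timelike outside a compact set.
\item[(A5)] (Non-trapping.) Along each past directed null-geodesic of $G_+$, we have $R\to\infty$.
\item[(A6)] (Mode stability.) If $\Re z\geq-\alpha_+-1$, $\eps>0$, and $v=v(y)\in\la y\ra^{\Re z-m-\eps}\cA$ satisfies $L_+(e^{zT}v)=0$, then $v=0$.
\end{enumerate}

\begin{thm}[Waves on asymptotically flat spacetimes]
\label{ThmA}
Assume {\rm(A1)--(A6)}. Let $k\in\N_0$, and let $\alpha$ and $s\in\R$ satisfy
\[
  \alpha_++\tfrac12<\aI<\min\bigl(\alpha_0+\tfrac12,-\tfrac12+\underline p_1\bigr),\qquad
  s>\tfrac12-\alpha_0+2\aI-\underline p_1.
\]
Then $Pu=f$ has a unique forward solution for each $f\in\dHebb^{(s-1;k),\alpha+2}$, and the map $f\mapsto u$ is bounded into $\dHebb^{(s;k),\alpha}$.
\end{thm}

\begin{rmk}[Comparison of hypotheses]
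\label{RmkAHyp}
Conditions (A1)--(A6) are those of \cite[\S9]{HV}, slightly weakened and written in our coordinates. The regularity of the coefficients assumed there gives (A1) and the first part of (A3), and $-\pa_T$ is the scaling vector field $\rho_+\pa_{\rho_+}$ at $I^+$. After multiplication by $W$, the normal form of \cite[Remark~3.7]{HV} with $p_0=0$ reads $4(\pa_V+m+p_1)\pa_U+\sfe\Delta_\sfk$; conjugation by $e^{mV}$ gives (A2). Since $t/r=\tanh T/\tanh R$, condition (A4) says that $t$ is a time function, and that $t/r$ is one up to and including $I^0\setminus\scri^+$, as needed for the energy estimate at $I^0$ in \cite{HV}. Condition (A5) is non-trapping at $I^+$.

The spectral assumption of \cite{HV} excludes modes $\rho_+^{i\lambda}v_0$ with $v_0\in\la y\ra^{-2\gamma}\cA$ and $-\Im\lambda<\gamma<\bar q$, for some $\bar q$. These correspond to $z=m-i\lambda$ and $\eps=2(\gamma+\Im\lambda)$. Thus (A6) follows as soon as $\alpha_++\frac{n+1}2<\bar q$.

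The proof of \cite[Theorem~9.2]{HV} uses two conditions which its statement does not list. It invokes \cite[Theorem~6.4]{HV}, which for scalar operators requires that $p_0=0$ and that $p_1$ be real. It also inverts the normal operator at $I^+$ with weight $\aI+\frac n2<\bar q$. These two conditions imply ours. Some condition of this kind is necessary, since the solutions of $L_0-C$ grow at an arbitrarily large exponential rate when $C$ is large.
\end{rmk}

With $b,c$ as in~\eqref{EqGabc} and $a=a_0+\underline p_1$, the inequalities in Theorem~\ref{ThmA} read
\begin{equation}
\label{EqAabc}
  a,b,c>0,\qquad s>\tfrac12-(a+b).
\end{equation}
By Lemma~\ref{LemmaGWeight}, we must solve $\cL\phi=F$ in unweighted spaces, where $\cL=e^{-\tau}Le^\tau$. In $T,R\geq1$, the operator $e^{mR}\cL e^{-mR}$ is equal, modulo $\xI^\ell\Diff^2$, to
\begin{equation}
\label{EqAModel}
  \cL_\scri=4(\pa_V+A)(\pa_U+B)+\sfe\Delta_\sfk,\qquad A=a_0+p_1,\quad B=\beta'(U).
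\end{equation}
Note that $\Re A\geq a$. We use the freedom in the choice of $\beta$ to arrange, for a large constant $M$, that
\begin{equation}
\label{EqAB}
  B\geq b\ \text{ on }U\leq0,\qquad B\geq c\ \text{ on }U\geq0,\qquad B\geq M\ \text{ on }|U|\leq M.
\end{equation}
For large $M$ this implies
\begin{equation}
\label{EqAB2}
  |\pa_UA|\leq\tfrac12aB.
\end{equation}
One more lower bound on $M$ appears in Proposition~\ref{PropAHigh}. We take adjoints with respect to $\dd T$ times a smooth density on $\HH^n$ which equals $e^{2mR}\dd R\,|\dd\sfk|$ for $R\geq1$. This density is comparable to $\dd\mu$.

We shall twice use the following identity. Let $Y$ be a complete vector field with flow $\Phi$, and let $\chi\in\CIc$ and $S>0$. Integration by parts gives
\begin{equation}
\label{EqAAvg}
  \chi^S:=\int_0^S\Bigl(1-\frac{t'}S\Bigr)\chi\circ\Phi_{t'}\,\dd t'\in\CIc,\qquad
  Y\chi^S=-\chi+\frac1S\int_0^S\chi\circ\Phi_{t'}\,\dd t'.
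\end{equation}

\subsection{Finite time estimates}

\begin{lemma}[A time function]
\label{LemmaATime}
There is a bounded function $w=w(y)\in\cA$ such that $\ft=\log(1+e^w\sinh T)$ has uniformly timelike differential on $\Omega$.
\end{lemma}
\begin{proof}
The differential $\dd\ft$ is a multiple of $\dd T+\tanh T\,\dd w$, with a factor that is bounded above and below. By (A2) and (A4), $\dd T$ is uniformly timelike in some region $R\geq R_1$. Let $w_0(R)=\int_0^R\theta\tanh R'\,\dd R'$, where the cutoff $\theta(R')\in[0,1]$ equals $1$ for $R'\leq R_1$ and $0$ for $R'\geq R_1+1$. Then
\[
  \dd T+\tanh T\,\dd w_0=\theta\,\frac{\dd t}{\cosh T\cosh R}+(1-\theta)\,\dd T
\]
is timelike. Its limit $\dd(T+w_0)$ as $T\to\infty$ is causal for $G_+$, and null over a compact set $K\subset\HH^n$. If $K=\emptyset$, take $w=w_0$.

Otherwise, let $Y$ be the projection to $\HH^n$ of the $G_+$-gradient of $T+w_0$. The squared length of this gradient is maximal over $K$. An integral curve of $Y$ which stays in $K$ therefore lifts to a past directed null-geodesic. By (A5) and compactness, all integral curves leave $K$ before some time $S$. Choose $0\leq\chi\leq1$ with $\chi^{-1}(1)=K$. By~\eqref{EqAAvg}, we have $G_+(\dd(T+w_0),\dd\chi^S)=Y\chi^S<0$ on $K$. Since $[0,\infty]_T\times\supp\chi^S$ is compact, $w=w_0+\eps\chi^S$ works for small $\eps>0$.
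\end{proof}

\begin{lemma}[Solvability with exponential loss]
\label{LemmaAFinite}
Every distribution $F$ supported in $\Omega$ has a unique forward solution $\phi$ of $\cL\phi=F$. For each $s\in\R$ and all sufficiently large $\theta$, we have
\[
  \|e^{-\theta T}\phi\|_s\leq C_\theta\|e^{-\theta T}F\|_{s-1}.
\]
\end{lemma}
\begin{proof}
Causal curves have bounded speed when parameterized by $\ft$. The local theory of strictly hyperbolic equations \cite[\S23.2]{Hormander} thus gives existence, uniqueness, finite speed of propagation, and a uniform $H^{s-1}\to H^s$ bound within each chart. Let $\ft_j$ be the maximum of $\ft$ on $\supp\chi_j\cap\Omega$. After refining the partition of unity, there is $\delta>0$ such that the causal future of this set stays in one chart until time $\ft_j+2\delta$.

Let $\phi_j$ be the forward solution with source $\chi_jF$. Let $\psi_j$ be a cutoff in $\ft$ which drops from $1$ to $0$ between $\ft_j+\delta$ and $\ft_j+2\delta$. Then
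\[
  \cL\sum_j\psi_j\phi_j=F+\cR F,\qquad \cR F=\sum_j[\cL,\psi_j]\phi_j.
\]
Because of the delay by $\delta$, the norm of $e^{-\theta\ft}\cR e^{\theta\ft}$ on $\dot H^{s-1}$ is $O(\theta^Ce^{-\delta\theta})$. For large $\theta$ we invert $I+\cR$ by a Neumann series. Finally, $\ft-T$ is bounded on $\Omega$ with all derivatives.
\end{proof}

\subsection{The high frequency estimate}

Fix $N=\max(s,3)$. For $0<h\leq1$, define $\|\cdot\|_{j,h}$ as in~\eqref{EqGNorm}, using in each chart the Fourier weight
\[
  \sfm_j=\la\xi\ra^j\la h\xi\ra^{s-N}.
\]
For fixed $h$, the norms $\|\cdot\|_{N,h}$ and $\|\cdot\|_{N-1,h}$ are equivalent to $\|\cdot\|_s$ and $\|\cdot\|_{s-1}$. The parameter $h$ only matters when $s<3$. The weights $\sfm_j$ are temperate uniformly in $h$. Hence the symbol calculus, Sobolev boundedness, and G\aa rding's inequality hold in the corresponding symbol classes $S(\sfm_j)$, uniformly in $h$ and in the chart \cite[\S\S18.5--18.6]{Hormander}.

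\begin{prop}[High frequencies]
\label{PropAHigh}
If $M$ is large, there are $T_0$ and $C$ such that, for all $h\in(0,1]$ and $\phi\in\CIc(\{T>T_0\})$,
\begin{equation}
\label{EqAHigh}
  \|\phi\|_{N,h}\leq C\bigl(\|\cL\phi\|_{N-1,h}+\|\phi\|_{0,h}\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $H_G$ be the Hamiltonian vector field of $G$. Let $\Sigma=\{G=0,\ H_G\ft<0\}$ be the half of the characteristic set on which it is past directed. Let $\kappa$ be the principal symbol of $(\cL-\cL^*)/2i$; it is linear in $\xi$. Fix a smooth function $\nu(U)>0$ equal to $a/b$ for $U\leq-1$ and to $1$ for $U\geq0$. In $T>1$, set
\[
  \sigma=\xi_U+\nu\xi_V=\xi_T+(\nu-1)\xi_V,\qquad
  \Theta=(2s'-1)\frac{H_G\sigma}{\sigma}+2\kappa.
\]
All estimates for $\Theta$ will be uniform in the parameter $s'\in[s,N]$.

\pfstep{Positivity near null infinity.} For the model~\eqref{EqAModel}, we have
\[
  G=-4\xi_U\xi_V+\sfe|\eta|_\sfk^2,\qquad \kappa=4(\Re A\,\xi_U+B\xi_V),
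\]
where $\eta$ is the angular momentum. On $\Sigma$ we have $\xi_U,\xi_V\geq0$ and $\sfe|\eta|_\sfk^2=4\xi_U\xi_V$, so $\sigma$ is comparable to $|\xi|$. Since $\pa_U\sfe=\sfe\tanh U$ and $\pa_V\sfe=-\sfe$, we find on $\Sigma$
\[
  H_GU=-4\xi_V,\qquad H_G\xi_U=-4\xi_U\xi_V\tanh U,\qquad H_G\xi_V=4\xi_U\xi_V.
\]
Therefore
\[
  \tfrac18\Theta\geq(s'-\tfrac12)\Xi+a\xi_U+B\xi_V,\qquad
  \Xi=\frac{(\nu-\tanh U)\xi_U\xi_V-\nu'\xi_V^2}{\xi_U+\nu\xi_V}.
\]
For $U\geq M$, we have $|\Xi|\leq(1-\tanh M)\xi_V$ and $B\geq c$. For $|U|\leq M$, we have $|\Xi|\leq C\xi_V$, with $C$ depending only on $\nu$, and $B\geq M$. For $U\leq-M$, we have $B\geq b$ and
\[
  0\leq\Xi\leq\frac{(a+b)\xi_U\xi_V}{b\xi_U+a\xi_V}\leq\frac{a\xi_U+b\xi_V}{a+b},
\]
because
\begin{equation}
\label{EqAIdentity}
  (a\xi_U+b\xi_V)(b\xi_U+a\xi_V)=(a+b)^2\xi_U\xi_V+ab(\xi_U-\xi_V)^2.
\end{equation}
By~\eqref{EqAabc}, $s'-\frac12>-(a+b)$. Hence, once $M$ is large, $\Theta/\sigma$ has a positive lower bound in all three regions. The symbols $G$ and $\kappa$ of $\cL$ differ from those of the model by symbols of relative size $O(\xI^\ell)$. So there are $R_0$ and $c_1>0$ such that $\sigma\geq c_1|\xi|$ and $\Theta\geq c_1\sigma$ on $\Sigma$ over $T,R\geq R_0$.

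\pfstep{Correction for bounded $R$.} For $R\leq R_0$ and large $T$, we have $\sigma=\xi_T$. This is comparable to $|\xi|$ on $\Sigma$, since $\pa_T$ is future timelike by (A3). Thus, on $\Sigma$ and for large $T$,
\[
  \Theta\geq(c_1-C_1\chi)\sigma,
\]
where $C_1>0$, and $\chi\in\CIc(\HH^n;[0,1])$ equals $1$ for $R\leq R_0$.

Consider the flow $\Phi$ of $H_{G_+}$ on $\{G_+=0,\ \xi_T=1\}$ modulo translations in $T$. It is complete and past directed. Put $\eps=c_1/8C_1$. By (A5), for each point over $\supp\chi$ the average of $\chi\circ\Phi_{t'}$ over some interval $[0,S']$, $S'\geq1$, is less than $\eps$. By compactness we may take $S'\leq S_0$ for all these points. Any trajectory splits into such intervals, intervals on which $\chi=0$, and a last piece of length at most $S_0$. Hence
\[
  \int_0^S\chi\circ\Phi_{t'}\,\dd t'\leq\eps S+S_0.
\]
For $S\geq S_0/\eps$, the function $\varphi=-C_1\chi^S$ therefore satisfies $H_{G_+}\varphi\geq C_1\chi-c_1/4$, by~\eqref{EqAAvg}. Extend $\varphi$ to an even, $T$-independent symbol which is homogeneous of degree $0$ for $|\xi|\geq\frac12$ and compactly supported in $y$. On its support, $G$ converges to $G_+$ as $T\to\infty$. We conclude that
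\begin{equation}
\label{EqAPos}
  \Theta+H_G\varphi\geq\tfrac12c_1\sigma\qquad\text{on $\Sigma\cap\{|\xi|\geq1\}$, for large $T$}.
\end{equation}

\pfstep{The commutator.} Let $\hat\sigma$ be an even symbol which is comparable to $\la\xi\ra$ and equals $|\sigma|$ near $\{G=0,\ |\xi|\geq1\}$. For large $T$, define
\[
  q=\sigma\hat\sigma^{2N-2}(1+h\hat\sigma)^{2(s-N)}e^\varphi\in S(\sfm_N\sfm_{N-1}).
\]
On $\Sigma\cap\{|\xi|\geq1\}$, we have
\[
  H_Gq+2\kappa q=q\,(\Theta+H_G\varphi),\qquad\text{with}\quad s'=N+(s-N)\frac{h\sigma}{1+h\sigma}\in[s,N].
\]
By~\eqref{EqAPos}, this is at least a positive multiple of $\sfm_N^2$. The left side is even in $\xi$, so the same bound holds on $-\Sigma$. Consequently, for suitable $C_2,c_2>0$ and large $T$ and $|\xi|$,
\[
  H_Gq+2\kappa q+C_2\sfm_{N-2}^2G^2\geq c_2\sfm_N^2.
\]
Cut $q$ off to large $T$, and let $Q$ be a symmetric, uniformly properly supported quantization of it. The operator $\frac1i(Q\cL-\cL^*Q)$ has principal symbol $H_Gq+2\kappa q$, and its quadratic form is $2\Im\la\cL\phi,Q\phi\ra$. For large $T_0$, G\aa rding's inequality gives
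\[
  \|\phi\|_{N,h}^2\leq C\bigl(\|\cL\phi\|_{N-1,h}\|\phi\|_{N,h}+\|\cL\phi\|_{N-2,h}^2+\|\phi\|_{N-1/2,h}^2\bigr).
\]
Interpolating the last norm between $\|\phi\|_{N,h}$ and $\|\phi\|_{0,h}$ proves~\eqref{EqAHigh}.
\end{proof}

\subsection{The low frequency estimate}

To control the last term in~\eqref{EqAHigh}, we can afford to lose derivatives. We therefore need an energy identity only for the exact model~\eqref{EqAModel}, and spectral information only at bounded frequencies.

\begin{lemma}[Estimate near null infinity]
\label{LemmaAScri}
There is $C$ such that, for all large $R_1$ and all $\phi\in\CIc(\{T,R>R_1\})$,
\[
  \|\phi\|_0\leq C\|\cL\phi\|_0+Ce^{-\ell R_1}\|\phi\|_2.
\]
\end{lemma}
\begin{proof}
Let $\psi=e^{mR}\phi$, with norms in $L^2(\dd T\,\dd R\,|\dd\sfk|)$. It suffices to show that $\|\psi\|\leq C\|\cL_\scri\psi\|$. Put $X=\pa_V+A$. Since $B$ does not depend on $V$, we have $\Re\la X\psi,B\psi\ra\geq a\|B^{1/2}\psi\|^2$, so
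\begin{equation}
\label{EqAHardy}
  a\|B^{1/2}\psi\|\leq\|B^{1/2}X\psi\|.
\end{equation}
Write $\cL_\scri=4(\pa_U+B)X-4\pa_UA+\sfe\Delta_\sfk$, and let $\nabla$ be the gradient of $\sfk$. Integration by parts and $\pa_V\sfe=-\sfe$ give
\begin{align*}
  \Re\la\cL_\scri\psi,X\psi\ra&=4\|B^{1/2}X\psi\|^2-4\Re\la(\pa_UA)\psi,X\psi\ra\\
  &\qquad+\int\sfe\,(\Re A+\tfrac12)|\nabla\psi|^2+\Re\la\sfe\nabla\psi,\psi\nabla A\ra.
\end{align*}
The first line is at least $2\|B^{1/2}X\psi\|^2$, by~\eqref{EqAB2} and~\eqref{EqAHardy}. The second is at least $-C\int\sfe|\psi|^2\geq-Ce^{-2R_1}\|\psi\|^2$, which~\eqref{EqAHardy} absorbs for large $R_1$. Hence $\|\psi\|\leq C\|X\psi\|\leq C'\|\cL_\scri\psi\|$.
\end{proof}

For large $U$, the function $\tau$ differs by a constant from $\tau_+=(a_0+c)T+(a_0-c)\tilde R$. Put $\cL_+=e^{-\tau_+}L_+e^{\tau_+}$. Then $\cL_+$ is independent of $T$, and $\cL-\cL_+\in\rho_+^\ell\Diff^2$ in $R\leq T$. For $\lambda\in\R$, let $\hat\cL(\lambda)=e^{-i\lambda T}\cL_+e^{i\lambda T}$, acting on $\HH^n$. This operator is elliptic because $\pa_T$ is timelike, and it is uniformly elliptic by (A2).

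\begin{lemma}[Bounded frequencies at timelike infinity]
\label{LemmaAStat}
For each $\lambda_0$ there is $C$ such that $\|v\|_{L^2}\leq C\|\hat\cL(\lambda)v\|_{L^2}$ for all $v\in H^2(\HH^n)$ and $\lambda\in[-\lambda_0,\lambda_0]$.
\end{lemma}
\begin{proof}
Fix $\lambda$, and write $\hat\cL=\hat\cL(\lambda)$. For $v\in\CIc(\{R>R_1\})$, apply Lemma~\ref{LemmaAScri} to $j^{-1/2}\zeta((T-j^2)/j)e^{i\lambda T}v$, where $0\neq\zeta\in\CIc(\R)$. Letting $j\to\infty$ gives
\[
  \|v\|_{L^2}\leq C\|\hat\cL v\|_{L^2}+C_\lambda e^{-\ell R_1}\|v\|_{H^2}.
\]
Combine this with the elliptic estimate $\|v\|_{H^2}\leq C_\lambda(\|\hat\cL v\|_{L^2}+\|v\|_{L^2})$, take $R_1$ large, and insert a cutoff. We obtain, for some ball $K$ centered at the origin,
\begin{equation}
\label{EqAFred}
  \|v\|_{H^2}\leq C\bigl(\|\hat\cL v\|_{L^2}+\|v\|_{H^1(K)}\bigr),\qquad v\in H^2(\HH^n).
\end{equation}
If $\hat\cL$ is injective on $H^2$, Rellich's theorem lets us drop the last term. The resulting estimate persists for nearby $\lambda$, and compactness of $[-\lambda_0,\lambda_0]$ finishes the proof.

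Suppose then that $v\in H^2$ and $\hat\cL v=0$. Elliptic regularity gives $v\in H^\infty(\HH^n)$. We claim that $\Gamma^\gamma v\in H^\infty$ for all $\gamma$. Assume this for $|\gamma|\leq j$, let $v'=\Gamma^\gamma v$ with $|\gamma|=j$, and let $\Gamma$ be a rotation field. The function $\hat\cL v'=[\hat\cL,\Gamma^\gamma]v$ involves fewer than $j$ rotations of $v$, so $\Gamma\hat\cL v'\in H^\infty$. Let $\delta_\eps=(e^{\eps\Gamma}-1)/\eps$. Since the coefficients of $\hat\cL$ lie in $\cA$, the commutators $[\hat\cL,\delta_\eps]\colon H^2\to L^2$ are uniformly bounded. Applying~\eqref{EqAFred} to $\delta_\eps v'$ and letting $\eps\to0$ gives $\Gamma v'\in H^2$. As $\hat\cL\Gamma v'\in H^\infty$, the claim follows.

Sobolev embedding in $(R,\omega)$ now gives $v\in\la y\ra^{-m}\cA$. Thus $e^{\tau_++i\lambda T}v$ is a mode as in (A6), with $\Re z=a_0+c=-\alpha_+-1$ and $\eps=2c$. Hence $v=0$.
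\end{proof}

\begin{prop}[Low frequencies]
\label{PropALow}
For each $\eps>0$ there are $T_\eps$ and $C_\eps$ such that
\[
  \|\phi\|_0\leq C_\eps\|\cL\phi\|_0+\eps\|\phi\|_2,\qquad\phi\in\CIc(\{T>T_\eps\}).
\]
\end{prop}
\begin{proof}
Take the Fourier transform in $T$, and use Lemma~\ref{LemmaAStat} for $|\lambda|\leq\lambda_0$. For all $\psi\in\CIc$, this gives
\[
  \|\psi\|_0\leq C_{\lambda_0}\|\cL_+\psi\|_0+C\lambda_0^{-1}\|\pa_T\psi\|_0.
\]
Let $\phi$ be supported in $T>T_1$. Let $\chi$ be a cutoff in $R/T_1$ which equals $1$ for $R\leq T_1/4$ and $0$ for $R\geq T_1/2$. Apply the last estimate to $\chi\phi$, on whose support $\rho_+\leq Ce^{-T_1/2}$, and apply Lemma~\ref{LemmaAScri} to $(1-\chi)\phi$. Since $[\cL,\chi]=O(T_1^{-1})$ in $\Diff^1$, we get
\[
  \|\phi\|_0\leq C'_{\lambda_0}\|\cL\phi\|_0+\bigl(C\lambda_0^{-1}+C'_{\lambda_0}T_1^{-1}\bigr)\|\phi\|_2.
\]
Choose $\lambda_0$ large, and then $T_\eps=T_1$ large.
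\end{proof}

\subsection{Proof of Theorem~\ref{ThmA}}
\label{SsAPf}

\pfstep{The a priori estimate.} We claim that
\begin{equation}
\label{EqAApriori}
  \|\phi\|_s\leq C\|\cL\phi\|_{s-1},\qquad\phi\in\CIc(\{T>0\}).
\end{equation}
Suppose first that $\phi$ is supported where $T$ is large. Truncate it at frequency $1/h$ in each chart:
\[
  \phi'=\sum_j\tilde\chi_j1_{|D|\leq1/h}(\chi_j\phi),
\]
where the cutoffs $\tilde\chi_j$ equal $1$ on $\supp\chi_j$. Comparison of the Fourier weights gives, uniformly in $h$,
\[
  \|\phi'\|_3\leq C\|\phi\|_{3,h},\qquad
  \|\phi-\phi'\|_{2,h}\leq Ch\|\phi\|_{3,h},\qquad
  \|\psi\|_0\leq C\|\psi\|_{0,h}+Ch\|\psi\|_1.
\]
Taking $\psi=\cL\phi'$, we find $\|\cL\phi'\|_0\leq C\|\cL\phi\|_{0,h}+Ch\|\phi\|_{3,h}$. Proposition~\ref{PropALow}, applied to $\phi'$, then yields
\[
  \|\phi\|_{0,h}\leq\|\phi'\|_0+Ch\|\phi\|_{3,h}
  \leq CC_\eps\|\cL\phi\|_{0,h}+C\bigl(\eps+(1+C_\eps)h\bigr)\|\phi\|_{3,h}.
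\]
Insert this into~\eqref{EqAHigh}. Since $N\geq3$, the last term is absorbed if we fix $\eps$ small and then $h$ small. This proves~\eqref{EqAApriori} for $\phi$ supported in $T>T_1$, for some $T_1$.

For general $\phi$, let $\chi(T)$ equal $1$ for $T\leq T_1+1$ and $0$ for $T\geq T_1+2$. Lemma~\ref{LemmaAFinite} bounds $\|\chi\phi\|_s$ and $\|[\cL,\chi]\phi\|_{s-1}$ by $C\|\cL\phi\|_{s-1}$. Applying the previous case to $(1-\chi)\phi$ completes the proof of~\eqref{EqAApriori}. The estimate holds for every choice of $\beta$, since two choices change $\tau$ by an element of $\cA$.

\pfstep{Solvability.} For $\theta\geq0$, let $\cL_\theta=e^{-\theta T}\cL e^{\theta T}$. Passing from $\tau$ to $\tau+\theta T$ increases each of $a,b,c$ by $\theta/2$, and it decreases $\alpha_+$ by $\theta$. This preserves~\eqref{EqAabc} and (A6), so~\eqref{EqAApriori} holds for every $\cL_\theta$.

Let $\cX\subset\dot H^s$ be the completion of $\CIc(\{T>0\})$ in the norm $\|\phi\|_s+\|\cL\phi\|_{s-1}$. It contains $\dot H^{s+1}$. Since $\cL_\theta-\cL$ has order one, the operators $\cL_\theta\colon\cX\to\dot H^{s-1}$ form a norm-continuous family. Each is bounded below, and hence they are so locally uniformly in $\theta$. For large $\theta$, Lemma~\ref{LemmaAFinite} with $s+1$ in place of $s$ shows that the range contains the dense subspace $\dot H^s$. So $\cL_\theta$ is invertible for large $\theta$, and by the method of continuity also for $\theta=0$. Together with uniqueness in Lemma~\ref{LemmaAFinite}, this proves the theorem for $k=0$.

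\pfstep{Higher b-regularity.} Assume the theorem for some $k$ and all $s$ above the threshold. Let $F\in\dot H^{(s-1;k+1)}\subset\dot H^{(s;k)}$. Then the forward solution satisfies $\phi\in\dot H^{(s+1;k)}$. For each rotation field $\Gamma$, the distribution $\Gamma\phi$ is the forward solution of
\[
  \cL(\Gamma\phi)=\Gamma F+[\cL,\Gamma]\phi\in\dot H^{(s-1;k)}.
\]
Hence $\Gamma\phi\in\dot H^{(s;k)}$. By~\eqref{EqGb}, we get $\phi\in\dot H^{(s;k+1)}$, with the corresponding bound.\qed

\begin{rmk}[Real orders on Minkowski space]
For $P=\Box$, we have $p_1=0$ and $L_+=\pa_T^2+\Delta_\HH-m^2$, and (A1)--(A5) are immediate. In (A6), we have $\Re z\geq a+c>0$. Each spherical harmonic component of $v$ solves an ODE whose solutions behave like $e^{(\pm z-m)R}$ as $R\to\infty$. The bound on $v$ selects the decaying solution, which lies in $L^2(\HH^n)$. It vanishes because $\Delta_\HH-m^2\geq0$ and $-z^2\notin[0,\infty)$. Thus Theorem~\ref{ThmIGlobal} holds on supported spaces for all real $s>\frac12-\alpha_0+2\aI$.
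\end{rmk}

\begin{thebibliography}{BVW15}

\bibitem[Ali01]{Alinhac}
S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem[BVW15]{BVW}
D.~Baskin, A.~Vasy, and J.~Wunsch, \emph{Asymptotics of radiation fields in asymptotically Minkowski space}, Amer. J. Math. \textbf{137} (2015), 1293--1364.

\bibitem[DR09]{DR}
M.~Dafermos and I.~Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.

\bibitem[Hin24]{HintzSBG}
P.~Hintz, \emph{Pseudodifferential operators on manifolds with scaled bounded geometry}, arXiv:2408.06651.

\bibitem[Hin26]{HintzII}
P.~Hintz, \emph{(Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications}, arXiv:2606.28008.

\bibitem[HV20]{HVMink}
P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020); arXiv:1711.00195.

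\bibitem[HV26]{HV}
P.~Hintz and A.~Vasy, \emph{Microlocal analysis near null infinity in asymptotically flat spacetimes}, Anal. PDE \textbf{19} (2026), 1--106; arXiv:2302.14613.

\bibitem[H\"or85]{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[KK25]{KK}
I.~Kadar and L.~Kehrberger, \emph{Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity}, arXiv:2501.09814.

\bibitem[KM74]{KM}
E.~G. Kalnins and W.~Miller, Jr., \emph{Lie theory and separation of variables. 3. The equation $f_{tt}-f_{ss}=\gamma^2f$}, J. Math. Phys. \textbf{15} (1974).

\bibitem[Kla85]{Klainerman}
S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem[McK70]{McKean}
H.~P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. \textbf{4} (1970), 359--366.

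\bibitem[Shu92]{Shubin}
M.~A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque \textbf{207} (1992), 35--108.

\bibitem[Sj\"o00]{Sjostrand}
J.~Sj\"ostrand, \emph{Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 573--611.

\bibitem[Vas13]{Vasy}
A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S.~Dyatlov)}, Invent. Math. \textbf{194} (2013), 381--513.

\end{thebibliography}

\end{document}
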